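\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=1.3in,right=1.3in,top=1.2in,bottom=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}
\title[The $2$-systolic inequality via closed $\mu$-bubbles]
{The $2$-systolic inequality for $\mathbb S^2\times P$\\ via closed $\mu$-bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
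Let $P\subset\R^2$ be a convex polygon. Wang and Xie showed that a metric on
$\sph^2\times P$ has homotopy and homology $2$-systoles at most $8\pi/\sigma$
if its scalar curvature is at least $\sigma>0$, its faces are mean convex, and
its dihedral angles do not exceed those of $P$. We give a short proof of this
theorem. The boundary hypotheses are turned into two pointwise inequalities
for an explicit function and an explicit map to $\R^2$. These serve as the
weight and the potentials of two closed $\mu$-bubbles. The corners are not
rounded, no capillary hypersurface is used, and no boundary value problem is
solved.
\end{abstract}
\maketitle

\section{Introduction}

A compact Riemannian manifold $(M,g)$, with or without corners, has a homotopy
and a homology $2$-systole:
\begin{align*}
\sys_{2,\pi}(M,g)&=\inf\{\Area(\sph^2,f^*g): f\colon\sph^2\to M,\
   0\neq[f]\in\pi_2(M)\},\\
\sys_{2,H}(M,g)&=\inf\{\Area_g(\Sigma): 0\neq[\Sigma]\in H_2(M;\Z)\}.
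\end{align*}
As in \cite{WX}, an upper bound for $\sys_2$ means an upper bound for each of
them.

Gromov conjectured that the product of a round $2$-sphere with a convex
Euclidean polyhedron has the largest $2$-systole among all metrics with no
smaller scalar curvature, mean convex faces, and no larger dihedral angles;
see the introductions of \cite{WX,WX2}. For polygons this is the following
theorem of Wang and Xie. Our purpose is to prove it in a simpler way.

\begin{theorem}[{\cite[Theorem 1.1]{WX}}]\label{thm:polygon}
Let $P\subset\R^2$ be a convex polygon, and let $h=g_{\sph^2}+g_{eu}$ be the
standard product metric on $M=\sph^2\times P$. Suppose that a Riemannian metric
$g$ on $M$ satisfies
\begin{itemize}
\item $H_F(g)\geq0$ on each codimension one face $F$,
\item $\Sc(g)\geq\sigma>0$, and
\item $\theta_i(g)\leq\theta_i(h)$ along each codimension two face, where
$\theta_i$ is the interior dihedral angle.
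\end{itemize}
Then
\[
\sys_2(M,g)\leq\frac{8\pi}{\sigma}.
\]
\end{theorem}

Sharp area bounds of this kind go back to Bray--Brendle--Eichmair--Neves
\cite{BBEN} and Bray--Brendle--Neves \cite{BBN} in dimension three, where Xu
\cite{Xu} and He--Li \cite{HeLi} have since obtained refinements. Zhu
\cite{Zhu20} treated manifolds modeled on $\sph^2\times\mathbb T^n$, and
Bi--Zhu \cite{BiZhu} gave a weighted version over enlargeable bases. Richard
\cite{Richard} bounded the $2$-systole of sufficiently stretched metrics on
$\sph^2\times\sph^2$. For stable systoles, see Stryker \cite{Stryker} and
Cecchini--Hirsch--Zeidler \cite{CHZ}. Wang and Xie \cite{WX2} recently extended
Theorem~\ref{thm:polygon} to polyhedra of all dimensions and determined the
case of equality; we do not treat these extensions.

The proofs in \cite{WX,WX2} both round the corners and then start a dimension
reduction from a capillary hypersurface, following Wang--Wang--Zhu \cite{WWZ}.
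Rounding creates an error in the mean curvature. In \cite{WX} this error is
removed by a Robin eigenfunction, which has to be controlled by uniform trace
inequalities and Moser iteration.

Our proof needs none of these steps. From the distances to the faces we write
down a function $\phi\colon M\to\R$ and a map
$\xi=(\xi_1,\xi_2)\colon M\to\R^2$. We then slice twice by $\mu$-bubbles, with
weight $e^{-\Lambda\phi}$ and potentials $\Lambda\xi_1$ and $\Lambda\xi_2$. The
resulting surface, with unit normals $e_1,e_2$, has weighted scalar curvature
at least
\[
\Sc(g)+2\Lambda\bigl(\Delta\phi-e_1(\xi_1)-e_2(\xi_2)\bigr)
+\Lambda^2\bigl(|\xi|^2-|\nabla\phi|^2\bigr).
\]
The mean curvature hypothesis makes the coefficient of $\Lambda$ nonnegative,
and the angle hypothesis does the same for $\Lambda^2$. So $\Lambda$ may be
taken as large as we like. For large $\Lambda$, barriers that keep the surface
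away from $\partial M$ cost an arbitrarily small amount of scalar curvature,
and the Gauss--Bonnet formula finishes the proof. The only result we quote from
geometric measure theory is the existence of smooth closed $\mu$-bubbles
(Proposition~\ref{prop:existence}).

Several ingredients are borrowed. The preliminary conformal change is as in
\cite{WX}. The formulas for $\phi$ and $\xi$ are modeled on the defining
function and the approximate Gauss map in the smoothing of polytopes by Brendle
\cite{Brendle}; see also Bi \cite{Bi}. Those papers work on one level set of
the function, whereas we use the pair throughout $M$. Slicing by one
$\mu$-bubble for each component of a map is Gromov's method for the cube
inequality \cite{Gromov}, and Wang--Xie--Yu \cite{WXY} gave a Dirac operator
counterpart. The weighted scalar curvature is Perelman's \cite{Perelman}. Its
descent to a stable hypersurface comes from the method of Schoen--Yau
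\cite{SY}, in the form used in \cite{BW,BiZhu,BiCube}; among these, Bi's note
\cite{BiCube} is closest to our Section~\ref{sec:bubbles}. What we add is the
observation that a large weight and a large potential compensate each other
under the boundary hypotheses, so that the boundary plays no role in the
slicing.

The argument covers the smooth counterpart of Theorem~\ref{thm:polygon} at the
same time.

\begin{theorem}[{\cite[Theorem 1.2]{WX}}]\label{thm:smooth}
Let $D\subset\R^2$ be a compact convex domain with smooth boundary, and let
$h=g_{\sph^2}+g_{eu}$ on $M=\sph^2\times D$. Suppose that a Riemannian metric
$g$ on $M$ satisfies
\begin{itemize}
\item $H(g)\geq|df|\cdot H(h)$, where
$f\colon(\partial M,g)\to(\partial D,g_{eu})$ is the projection, and
\item $\Sc(g)\geq\sigma>0$.
\end{itemize}
Then $\sys_2(M,g)\leq8\pi/\sigma$.
\end{theorem}

Section~\ref{sec:reduce} constructs $\phi$ and $\xi$, and so reduces both
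theorems to a statement with no curvature condition on the boundary
(Theorem~\ref{thm:interior}). Section~\ref{sec:bubbles} proves that statement.

\section{Reduction of Theorems \ref{thm:polygon} and \ref{thm:smooth} to an
interior comparison}\label{sec:reduce}

From now on $D$ denotes either the polygon $P$ or the smooth convex domain,
translated so that $0$ is an interior point. Let $M=\sph^2\times D$, and let
$y\colon M\to\R^2$ be the second projection. We regard $M$ as a subset of the
closed manifold
\[
\widehat M=\sph^2\times(\R^2\cup\{\infty\})\cong\sph^2\times\sph^2,
\]
and extend $g$ to a smooth metric on $\widehat M$ in any way. No curvature
condition is imposed outside $M$. Mean curvature is the divergence of the
outward unit normal, and $\Delta=\Div\nabla$.

\begin{theorem}\label{thm:interior}
Let $g$ be a metric on $M$ with $\Sc(g)\geq\sigma>0$. Suppose that there are a
smooth function $\phi\colon M\to\R$ and a smooth map
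$\xi=(\xi_1,\xi_2)\colon M\to\R^2$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} $|\nabla\phi|\leq|\xi|$ on $M$;
\item\label{b} $e_1(\xi_1)+e_2(\xi_2)\leq\Delta\phi$ for every orthonormal pair
$e_1,e_2$ at every point of $M$;
\item\label{c} $\langle\xi,y\rangle>0$ on $\partial M$.
\end{enumerate}
Then $\sys_2(M,g)\leq8\pi/\sigma$.
\end{theorem}

For the product metric, for instance, one can take $\phi=|y|^2/2$ and $\xi=y$.
In the rest of this section we assume Theorem~\ref{thm:interior} and derive
Theorems~\ref{thm:polygon} and~\ref{thm:smooth} together.

\subsection{First step: the function $\phi$ and a conformal change}
Let $F_1,\dots,F_m$ be the codimension one faces of $M$, in counterclockwise
order, with indices taken modulo $m$. In the smooth case $m=1$ and
$F_1=\partial M$. Each $F_i$ is the intersection of $M$ with a smooth closed
hypersurface of $\widehat M$ that has $M$ on one side. For the polygon, this
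hypersurface is $\sph^2\times(\ell_i\cup\{\infty\})$, where $\ell_i$ is the
line containing the $i$-th side. Let $r_i$ be the $g$-distance to this
hypersurface, and put
\[
U_i=\{x\in M:r_i(x)<\delta\},\qquad \nu_i=-\nabla r_i .
\]
For small $\delta>0$, the function $r_i$ is smooth on $U_i$, where it agrees
with the signed distance. So $\nu_i$ is a smooth unit vector field on $U_i$.
Along $F_i$ it is the outward normal, and $\Div\nu_i=H_{F_i}(g)$.

By compactness, a strict inequality between continuous functions that holds on
$F_i$, or on $F_i\cap F_j$, also holds on $U_i$, or on $U_i\cap U_j$, once
$\delta$ is small. Since the faces meet transversally and no three of them
meet, we may assume that $|\langle\nu_i,\nu_j\rangle|<1$ on $U_i\cap U_j$ for
$i\neq j$, and that no point lies in three of the $U_i$.

Choose a smooth convex function $\beta\colon\R\to[0,\infty)$ with
$\beta'(0)=-1$ and $\beta=0$ on $[\delta/2,\infty)$. Define smooth functions on
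$M$ by
\begin{equation}\label{eq:phi}
\phi=\sum_i\beta(r_i),\qquad a_i=-\beta'(r_i),\qquad b_i=\beta''(r_i).
\end{equation}
The functions $a_i$ and $b_i$ are supported in $U_i$. They satisfy
$0\leq a_i\leq1$ and $b_i\geq0$, and $a_i=1$ on $F_i$. Moreover,
\begin{equation}\label{eq:dphi}
\nabla a_i=b_i\nu_i,\qquad
\nabla\phi=\sum_i a_i\nu_i,\qquad
\Delta\phi=\sum_i\bigl(b_i+a_i\Div\nu_i\bigr).
\end{equation}

On $F_i$ we have
$\nu_i(\phi)=1+\sum_{j\neq i}a_j\langle\nu_i,\nu_j\rangle>0$, because at most
one term of the sum is nonzero. For $\varepsilon>0$, the metric
$g_\varepsilon=e^{2\varepsilon\phi}g$ therefore satisfies
\[
H_{F_i}(g_\varepsilon)
=e^{-\varepsilon\phi}\bigl(H_{F_i}(g)+3\varepsilon\,\nu_i(\phi)\bigr)
>e^{-\varepsilon\phi}H_{F_i}(g).
\]
The dihedral angles are unchanged, and in the smooth case
$|df|_{g_\varepsilon}=e^{-\varepsilon\phi}|df|_g$. Also
$\sys_2(M,g)\leq\sys_2(M,g_\varepsilon)$ because $\phi\geq0$, and
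$\Sc(g_\varepsilon)\to\Sc(g)$ uniformly as $\varepsilon\to0$. It is thus enough
to prove both theorems when the mean curvature inequality is \emph{strict}. We
assume this from now on, and $r_i$, $\nu_i$, $\phi$ will refer to the new
metric, which we again call $g$.

\subsection{Second step: comparison normals}
Identify $\R^2$ with $\mathbb C$, and let $\sph^1$ be the unit circle.

\begin{lemma}\label{lem:normals}
For small $\delta$ there are smooth maps $N_i\colon U_i\to\sph^1$ such that
\begin{align}
|dN_i|<\Div\nu_i\quad\text{and}\quad\langle N_i,y\rangle&>0
&&\text{on }U_i,\label{eq:face}\\
\langle\nu_i,\nu_j\rangle&<\langle N_i,N_j\rangle
&&\text{on }U_i\cap U_j,\ i\neq j.\label{eq:edge}
\end{align}
\end{lemma}

\begin{proof}
It suffices to obtain these inequalities on $F_i$ and on $F_i\cap F_j$.

In the smooth case, let $G\colon\partial D\to\sph^1$ be the Gauss map. Set
$N_1=G\circ f$ on $\partial M$, and extend it to be constant along normal
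geodesics. On $\partial M$ we have $|dN_1|=|df|\cdot H(h)<H(g)$, and
$\langle N_1,y\rangle>0$ by convexity. Condition \eqref{eq:edge} is empty.

For the polygon, let $n_i$ be the Euclidean outward unit normal of the $i$-th
side. Let $s_i$ be an affine function on $\R^2$ that equals $-1$ at the initial
vertex of this side and $1$ at its final vertex. For $\tau>0$ put
\[
N_i=e^{\sqrt{-1}\,\tau s_i(y)}\,n_i .
\]
Since $H_{F_i}(g)>0$ and $\langle n_i,y\rangle>0$ on $F_i$, the inequalities
\eqref{eq:face} hold on $F_i$ for small $\tau$. Only consecutive faces meet.
The counterclockwise angle from $n_i$ to $n_{i+1}$ is $\pi-\theta_i(h)$, so on
$F_i\cap F_{i+1}$ the angle from $N_i$ to $N_{i+1}$ is
$\pi-\theta_i(h)-2\tau$. For small $\tau$ we have
$0<\theta_i(g)<\theta_i(h)+2\tau<\pi$, and hence
\[
\langle\nu_i,\nu_{i+1}\rangle=-\cos\theta_i(g)
<-\cos\bigl(\theta_i(h)+2\tau\bigr)=\langle N_i,N_{i+1}\rangle .\qedhere
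\]
\end{proof}

\subsection{Third step: the map $\xi$}
Fix $\delta$ as in Lemma~\ref{lem:normals}, define $\phi$ by \eqref{eq:phi},
and set
\[
\xi=\sum_i a_iN_i\colon M\to\R^2 .
\]
By \eqref{eq:dphi} and \eqref{eq:edge},
\[
|\xi|^2-|\nabla\phi|^2
=\sum_{i\neq j}a_ia_j\bigl(\langle N_i,N_j\rangle-\langle\nu_i,\nu_j\rangle\bigr)
\geq0,
\]
which is \ref{a}.

Next, $d\xi=\sum_i(da_i\otimes N_i+a_i\,dN_i)$. Since $N_i$ takes values in a
circle, both $da_i\otimes N_i$ and $a_i\,dN_i$ have the form $\omega\otimes v$,
where $\omega$ is a covector and $v=(v_1,v_2)$ is a unit vector in $\R^2$. For
orthonormal $e_1,e_2$, such a term contributes
$\omega(v_1e_1+v_2e_2)\leq|\omega|$ to $e_1(\xi_1)+e_2(\xi_2)$. Therefore
\eqref{eq:dphi} and \eqref{eq:face} give
\[
e_1(\xi_1)+e_2(\xi_2)\leq\sum_i\bigl(b_i+a_i|dN_i|\bigr)\leq\Delta\phi,
\]
which is \ref{b}.

Finally, each term of $\langle\xi,y\rangle=\sum_ia_i\langle N_i,y\rangle$ is
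nonnegative, and the $i$-th term is positive on $F_i$. This is \ref{c}. So
Theorems~\ref{thm:polygon} and~\ref{thm:smooth} follow from
Theorem~\ref{thm:interior}.

\section{Closed weighted $\mu$-bubbles}\label{sec:bubbles}

It remains to prove Theorem~\ref{thm:interior}. For a smooth function $V$ on a
Riemannian manifold $X$, the scalar curvature with weight $e^{-V}$ is
\[
\Sc_V(X)=\Sc_X+2\Delta_XV-|\nabla^XV|^2 .
\]
We use the standard existence theorem for $\mu$-bubbles, due to Gromov
\cite{Gromov} and Zhu \cite{Zhu21}. The version below is
\cite[Proposition~12]{CL}, with the weight and potential there taken to be
$e^{-V}$ and $-\mu$.

\begin{proposition}\label{prop:existence}
Let $B$ be a compact Riemannian manifold of dimension at most $7$, whose
boundary components are divided into two nonempty sets $\partial_-B$ and
$\partial_+B$. Let $V\in C^\infty(B)$, and let $\mu\in C^\infty(\mathring B)$
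tend to $\pm\infty$ at $\partial_\pm B$. Let $\Omega_0$ be a smooth region that
contains a neighborhood of $\partial_-B$ and misses a neighborhood of
$\partial_+B$. Then, among Caccioppoli sets $\Omega$ with
$\Omega\triangle\Omega_0\Subset\mathring B$, the functional
\[
\mathcal A(\Omega)=\int_{\partial^*\Omega\cap\mathring B}e^{-V}
+\int_B(\chi_\Omega-\chi_{\Omega_0})\,\mu\,e^{-V}
\]
has a minimizer with smooth boundary.
\end{proposition}

\subsection{First step: confining a $\mu$-bubble}
The next lemma says that a $\mu$-bubble with potential $\Lambda\zeta$ can be
confined to $\{|\zeta|<2\}$ at a small cost. It matters that $\Lambda$ does not
depend on the manifold or on the weight.

\begin{lemma}\label{lem:slice}
For all $C,\eta>0$ there is $\Lambda>0$ with the following property. Let $X$ be
a closed oriented Riemannian manifold of dimension $3$ or $4$, not necessarily
connected, and let $V,\zeta\in C^\infty(X)$ with $|\nabla\zeta|\leq C$. Then
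there are $\rho\in C^\infty(X)$, having $0$ as a regular value, and a smooth
function $W$ on $Y=\rho^{-1}(0)$ such that
\begin{align}
\rho\,\zeta&>0&&\text{on }\{|\zeta|\geq2\},\label{eq:sign}\\
\Sc_W(Y)&\geq\Sc_V(X)+\Lambda^2\zeta^2-2\Lambda\,e(\zeta)-\eta
&&\text{on }Y,\label{eq:descent}
\end{align}
where $e=\nabla\rho/|\nabla\rho|$. In particular, $|\zeta|<2$ on $Y$.
\end{lemma}

\begin{proof}
\emph{The potential.} Write $T=\tan t$ for $|t|<\pi/2$. The function
$T^6-12C(T^2+T^4)+\eta$ is positive near $t=0$ and near $t=\pm\pi/2$. On the
remaining compact set, $tT^3$ has a positive lower bound, and $tT^3\geq0$
everywhere. So we can fix $\Lambda=\Lambda(C,\eta)>0$ such that
\begin{equation}\label{eq:Lambda}
\Lambda\,tT^3+T^6-12C(T^2+T^4)\geq-\eta\qquad\text{for }|t|<\pi/2 .
\end{equation}
By Sard's theorem there is $\kappa\in[1,2]$ such that $\pm\pi/2$ are regular
values of the function $t=\kappa\zeta$ on $X$. In the interior of
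$B=\{|t|\leq\pi/2\}$ define
\[
\mu=\Lambda\zeta+\tan^3t .
\]
We have $2\zeta T^3\geq tT^3$ and $|\nabla\tan^3t|\leq6C(T^2+T^4)$. Hence
\eqref{eq:Lambda} gives, for every unit vector $e$,
\begin{equation}\label{eq:potential}
\mu^2-2e(\mu)\geq\Lambda^2\zeta^2-2\Lambda\,e(\zeta)-\eta .
\end{equation}

\emph{The hypersurface.} Apply Proposition~\ref{prop:existence} to each
component of $B$ on which $t$ takes both values $\pm\pi/2$, with
$\partial_\pm B=\{t=\pm\pi/2\}$ and $\Omega_0$ a regular sublevel set of $t$.
Let $\Omega\subset X$ be the union of the resulting minimizers, the set
$\{t\leq-\pi/2\}$, and the components of $B$ on which $t<\pi/2$ everywhere.
Then $\Omega$ is a smooth region that contains a neighborhood of
$\{t\leq-\pi/2\}$ and misses a neighborhood of $\{t\geq\pi/2\}$. Let $\rho$ be
a defining function for $Y=\partial\Omega$, negative inside $\Omega$ and
positive outside. Since $|\zeta|\geq2$ implies $|t|>\pi/2$, condition
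\eqref{eq:sign} holds.

\emph{The new weight.} Let $A$ and $H$ be the second fundamental form and the
mean curvature of $Y$ with respect to $e$. The first variation of $\mathcal A$
gives $H-e(V)+\mu=0$. The second variation says that the operator
\begin{gather*}
Lu=-\Delta_Yu+\langle\nabla^YV,\nabla^Yu\rangle-qu,\\
q=\Ric_X(e,e)+|A|^2+\nabla^2V(e,e)-e(\mu),
\end{gather*}
is nonnegative on $L^2(Y,e^{-V})$. Taking a first eigenfunction on each
component of $Y$, we get $u>0$ with $Lu\geq0$. Put $W=V|_Y-\log u$. Then
\[
\Sc_W(Y)=\Sc_V(Y)+2\,\frac{Lu}{u}+2q+|\nabla^Y\log u|^2\geq\Sc_V(Y)+2q .
\]
The Gauss equation and the identity
$\Delta_XV=\Delta_YV+\nabla^2V(e,e)+He(V)$ give
\[
\Sc_V(Y)=\Sc_V(X)-2\Ric_X(e,e)-2\nabla^2V(e,e)-|A|^2+\bigl(H-e(V)\bigr)^2 .
\]
Combining the last two displays with $(H-e(V))^2=\mu^2$, we obtain
\[
\Sc_W(Y)\geq\Sc_V(X)+|A|^2+\mu^2-2e(\mu).
\]
Now \eqref{eq:descent} follows from \eqref{eq:potential}.
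\end{proof}

\subsection{Second step: slicing twice}
Let $g,\phi,\xi$ be as in Theorem~\ref{thm:interior}. Conditions
\ref{a}--\ref{c} are preserved when $\phi$ and $\xi$ are multiplied by the same
positive constant. By \ref{c} we may therefore assume that
\begin{equation}\label{eq:large}
\max\{|\xi_1|,|\xi_2|\}\geq2\qquad\text{on }\partial M .
\end{equation}
Extend $\phi$ and $\xi$ smoothly to $\widehat M$, and let $C$ bound
$|\nabla\xi_1|$ and $|\nabla\xi_2|$ there. Fix $0<\eta<\sigma/2$, and let
$\Lambda$ be given by Lemma~\ref{lem:slice}.

Apply the lemma with $(X,V,\zeta)=(\widehat M,\Lambda\phi,\xi_1)$. This gives a
closed oriented $3$-manifold $Y=\rho_1^{-1}(0)$ with unit normal $e_1$ and a
function $W_1$ on $Y$. Apply it again with $(X,V,\zeta)=(Y,W_1,\xi_2|_Y)$. This
gives a closed oriented surface $Z=\rho_2^{-1}(0)\subset Y$ with unit normal
$e_2$ in $Y$ and a function $W_2$ on $Z$. The vectors $e_1,e_2$ are
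orthonormal. On $Z\cap M$, the two instances of \eqref{eq:descent}, together
with \ref{a} and \ref{b}, yield
\begin{equation}\label{eq:final}
\begin{split}
\Sc_{W_2}(Z)&\geq\Sc(g)+2\Lambda\bigl(\Delta\phi-e_1(\xi_1)-e_2(\xi_2)\bigr)\\
&\qquad+\Lambda^2\bigl(|\xi|^2-|\nabla\phi|^2\bigr)-2\eta\\
&\geq\sigma-2\eta .
\end{split}
\end{equation}
On $Z$ we have $|\xi_1|<2$ and $|\xi_2|<2$, so $Z$ misses $\partial M$ by
\eqref{eq:large}. Thus $Z\cap M$ is a union of components of $Z$.

\begin{lemma}\label{lem:degree}
Some component $Z_0$ of $Z\cap M$ projects to $\sph^2$ with odd degree. In
particular, $[Z_0]\neq0$ in $H_2(M;\Z)$.
\end{lemma}

\begin{proof}
Extend $\rho_2$ smoothly from $Y$ to $\widehat M$ and set
$\rho=(\rho_1,\rho_2)$. Then $0$ is a regular value of $\rho$, and
$\rho^{-1}(0)=Z$. On $\partial M$, consider the straight-line homotopies
\[
(\rho_1,\rho_2)\ \simeq\ (\rho_1,\xi_2)\ \simeq\ (\xi_1,\xi_2)\ \simeq\ y .
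\]
None of them has a zero. A zero of the first would lie in $Y$, where
$|\xi_1|<2$. There $|\xi_2|\geq2$ by \eqref{eq:large}, so $\rho_2\xi_2>0$ by
\eqref{eq:sign}, a contradiction. At a zero of the second we would have
$\xi_2=0$, so $|\xi_1|\geq2$ and $\rho_1\xi_1>0$, again a contradiction. The
third has no zero by \ref{c}. Hence $\rho$ has winding number one along
$\{p\}\times\partial D$ for every $p\in\sph^2$.

Choose $p$ to be a regular value of the projection $Z\cap M\to\sph^2$. Then $Z$
is transverse to $\{p\}\times D$, so the zeros of $\rho$ on this disk are
nondegenerate, and their number is odd. One component of $Z\cap M$ must
contain an odd number of them.
\end{proof}

Integrate \eqref{eq:final} over $Z_0$ with respect to the unweighted area. The
Laplacian term integrates to zero, and the Gauss--Bonnet formula gives
\[
0<(\sigma-2\eta)\Area_g(Z_0)
\leq4\pi\chi(Z_0)-\int_{Z_0}|\nabla^ZW_2|^2\leq4\pi\chi(Z_0).
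\]
Since $Z_0$ is closed, connected and oriented, it is a sphere. By
Lemma~\ref{lem:degree} it is nontrivial in $H_2(M;\Z)$, and hence also in
$\pi_2(M)$. Therefore
\[
\sys_2(M,g)\leq\Area_g(Z_0)\leq\frac{8\pi}{\sigma-2\eta}.
\]
Letting $\eta\to0$ proves Theorem~\ref{thm:interior}, and with it
Theorems~\ref{thm:polygon} and~\ref{thm:smooth}.\qed

\begin{thebibliography}{99}

\bibitem{Bi} Y.~Bi, \emph{Dihedral rigidity for convex polytopes by smooth
approximation}, arXiv:2608.06320.

\bibitem{BiCube} Y.~Bi, \emph{A note on the cube inequality},
arXiv:2610.28390.

\bibitem{BiZhu} Y.~Bi and J.~Zhu, \emph{Positive scalar curvature obstructions
via singular dimension descent}, arXiv:2606.20528.

\bibitem{BBEN} H.~Bray, S.~Brendle, M.~Eichmair, and A.~Neves,
\emph{Area-minimizing projective planes in $3$-manifolds}, Comm. Pure Appl.
Math. \textbf{63} (2010).

\bibitem{BBN} H.~Bray, S.~Brendle, and A.~Neves, \emph{Rigidity of
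area-minimizing two-spheres in three-manifolds}, Comm. Anal. Geom. \textbf{18}
(2010).

\bibitem{Brendle} S.~Brendle, \emph{Scalar curvature rigidity of convex
polytopes}, Invent. Math. \textbf{235} (2024).

\bibitem{BW} S.~Brendle and Y.~Wang, \emph{A dimension descent scheme for the
positive mass theorem in arbitrary dimension}, arXiv:2604.08473.

\bibitem{CHZ} S.~Cecchini, S.~Hirsch, and R.~Zeidler, \emph{Stable
$2$-systoles, scalar curvature and spin$^c$ comass bounds}, arXiv:2604.25900.

\bibitem{CL} O.~Chodosh and C.~Li, \emph{Generalized soap bubbles and the
topology of manifolds with positive scalar curvature}, Ann. of Math. (2)
\textbf{199} (2024); arXiv:2008.11888.

\bibitem{Gromov} M.~Gromov, \emph{Four lectures on scalar curvature}, in
Perspectives in Scalar Curvature, Vol.~1, World Scientific, 2023.

\bibitem{HeLi} S.~He and C.~Li, \emph{Capillary prisms, Coxeter gluing, and the
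$\pi_2$-systole of $3$-manifolds with positive scalar curvature},
arXiv:2607.12305.

\bibitem{Perelman} G.~Perelman, \emph{The entropy formula for the Ricci flow
and its geometric applications}, arXiv:math/0211159.

\bibitem{Richard} T.~Richard, \emph{On the $2$-systole of stretched enough
positive scalar curvature metrics on $\mathbb S^2\times\mathbb S^2$}, SIGMA
\textbf{16} (2020), 136.

\bibitem{SY} R.~Schoen and S.-T.~Yau, \emph{Positive scalar curvature and
minimal hypersurface singularities}, arXiv:1704.05490.

\bibitem{Stryker} D.~Stryker, \emph{Stable $2$-systole bounds in positive
scalar curvature}, arXiv:2604.22106.

\bibitem{WWZ} J.~Wang, Z.~Wang, and B.~Zhu, \emph{Scalar-mean rigidity theorem
for compact manifolds with boundary}, preprint, 2024.

\bibitem{WX} J.~Wang and Z.~Xie, \emph{A $2$-systolic inequality for
$\mathbb S^2\times P$}, arXiv:2608.15091.

\bibitem{WX2} J.~Wang and Z.~Xie, \emph{Dihedral rigidity and $2$-systolic
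inequality without spin}, arXiv:2612.29971.

\bibitem{WXY} J.~Wang, Z.~Xie, and G.~Yu, \emph{A proof of Gromov's cube
inequality on scalar curvature}, J. Differential Geom. \textbf{128} (2024),
1285--1300.

\bibitem{Xu} K.~Xu, \emph{A topological gap theorem for the $\pi_2$-systole of
positive scalar curvature $3$-manifolds}, Duke Math. J. \textbf{174} (2025).

\bibitem{Zhu20} J.~Zhu, \emph{Rigidity of area-minimizing $2$-spheres in
$n$-manifolds with positive scalar curvature}, Proc. Amer. Math. Soc.
\textbf{148} (2020).

\bibitem{Zhu21} J.~Zhu, \emph{Width estimate and doubly warped product},
Trans. Amer. Math. Soc. \textbf{374} (2021).

\end{thebibliography}
\end{document}
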